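\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\title{Orders and abelianizations of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which abelian groups occur as the abelianization of a nontrivial solvable right-orderable group $G$. (1) No finite group occurs. (2) Every infinite abelian group occurs, and $G$ can be taken right-orderable of derived length at most $3$, or bi-orderable of derived length at most $4$. Both bounds are optimal.

Statement (1) answers a question of Bludov and Rhemtulla from the Kourovka Notebook. It follows from a fact that does not involve orders: a solvable group with finite abelianization is a directed union of finitely generated subgroups with finite abelianization. For (2) we construct orderable covers of solvable groups that leave all nilpotent quotients unchanged.
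\end{abstract}

\section{Main results}

A group is \emph{right-orderable} if it carries a linear order invariant under right multiplication, and \emph{bi-orderable} if it carries one invariant under multiplication on both sides. It is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The terms of the derived series of $G$ are denoted by $G'=G^{(1)}$, $G''=G^{(2)}$, and so on.

Chiswell and Kropholler \cite{CK} proved that solvable right-orderable groups are locally indicable, and Morris \cite{Mor} extended this to all amenable right-orderable groups. Thus a nontrivial \emph{finitely generated} solvable right-orderable group has infinite abelianization.

In general, the homomorphisms to $\Z$ defined on finitely generated subgroups may all fail to extend. This already happens in the tower of Klein bottle groups
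\[
\langle x_1,x_2,\ldots \mid x_n^{x_{n+1}}=x_n^{-1},\ [x_i,x_j]=1 \text{ for } |i-j|\geq 2\rangle,
\]
which is metabelian and right-orderable, and whose abelianization is an infinite group of exponent $2$. Kopytov asked for a proof that a solvable \emph{bi-ordered} group has non-periodic abelianization \cite[Problem 5.25]{Kou}. Bludov, Kopytov and Rhemtulla \cite{BKR} found a counterexample of derived length $3$. Bludov and Rhemtulla then asked whether the abelianization can even be finite. Their question is Problem 17.31 in \cite{Kou}, and it appears as Problem 2.32 in \cite{BGKM} in the following form.
\begin{quote}
Let $G$ be a soluble right-orderable group. Can $[G:G']$ be finite?
\end{quote}

We obtain the answer from a local theorem that makes no reference to orders.

\begin{theorem}\label{thm-local}
Let $G$ be a solvable group or, more generally, a group with a solvable normal subgroup $N$ such that $G/N$ is finitely generated. Suppose that $G/G'$ is finite. Then every finite subset of $G$ lies in a finitely generated subgroup $H$ such that $H/H'$ is finite and has the same exponent as $G/G'$.
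\end{theorem}

If such a group $G$ is nontrivial, then it has a nontrivial finitely generated subgroup with finite abelianization, so it is not locally indicable. By \cite{CK}, or by \cite{Mor} in the virtually solvable case, the question of Bludov and Rhemtulla therefore has a negative answer.

\begin{corollary}\label{cor-answer}
Every nontrivial solvable, or virtually solvable, right-orderable group has infinite abelianization.
\end{corollary}

Our second result shows that there is no other restriction on the abelianization, even for bi-orderable groups. We state it using the following notion.

\begin{definition}
An epimorphism $\varphi\colon T\to S$ is \emph{tight} if $\ker\varphi=[\ker\varphi,T]$.
\end{definition}

The kernel of a tight epimorphism lies in every term of the lower central series of $T$. Hence $T$ and $S$ have the same nilpotent quotients, and in particular $T/T'\cong S/S'$.

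\begin{theorem}\label{thm-realization}
Let $S$ be a solvable group of derived length $l$ such that $S/S'$ is infinite. Then there is a tight epimorphism $T\to S$, where $T$ can be chosen in each of the following ways.
\begin{enumerate}[label=(\alph*)]
\item\label{real-a} $T$ is right-orderable, of derived length at most $l+2$.
\item\label{real-b} $T$ is bi-orderable, of derived length at most $l+3$.
\item\label{real-c} $T$ is bi-ordered, of derived length at most $k+l+3$, and contains as an ordered subgroup a prescribed bi-ordered solvable group $H$ of derived length $k$.
\end{enumerate}
\end{theorem}

The case $l=1$, together with Corollary \ref{cor-answer}, gives a complete classification.

\begin{corollary}\label{cor-classification}
For an abelian group $B$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $B$ is infinite.
\item $B$ is the abelianization of a nontrivial solvable right-orderable group.
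\item $B$ is the abelianization of a nontrivial right-orderable group of derived length at most $3$.
\item $B$ is the abelianization of a nontrivial bi-orderable group of derived length at most $4$.
\end{enumerate}
\end{corollary}

The Klein bottle tower and the example of \cite{BKR} have derived lengths $2$ and $3$. These lengths do not suffice in general, and the bounds in Corollary \ref{cor-classification} cannot be lowered.

\begin{theorem}\label{thm-sharp}
Let $B=\bigoplus_p \Z/p\Z$, where $p$ runs over all primes. Then $B$ is neither the abelianization of a torsion-free metabelian group nor the abelianization of a bi-orderable group of derived length at most $3$.
\end{theorem}

\subsection{Orderable covers of extensions}

The groups in Theorem \ref{thm-realization} are built with the help of the next theorem. It replaces an arbitrary abelian normal subgroup by an ordered one without changing the nilpotent quotients of the ambient group. Its starting point is the classical source of orderable groups given by the quotients $F/R'$ of a free group $F$ (see \cite{KK}). These quotients usually have too large an abelianization, which we cut down by enlarging the relation module $R/R'$.

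\begin{theorem}\label{thm-cover}
Let $A$ be an abelian normal subgroup of a group $E$, and suppose that $Q=E/A$ contains a copy of $\Z^2$. Then there are a group $\widehat E$ and an epimorphism $\varphi\colon \widehat E\to E$ with the following properties, where $V=\varphi^{-1}(A)$.
\begin{enumerate}[label=(\alph*)]
\item\label{cov-a} $V$ is torsion-free abelian. In particular, if $Q$ is solvable of derived length $d$, then $\widehat E$ is solvable of derived length at most $d+1$.
\item\label{cov-b} $\varphi$ is tight, and $\ker\varphi$ contains a copy of $\Z^2$.
\item\label{cov-c} If $Q$ is right-orderable, then $V$ has a group order that is invariant under conjugation by $\widehat E$.
\item\label{cov-d} If $Q$ is right-orderable or bi-orderable, then so is $\widehat E$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \ref{cov-c} produces a conjugation-invariant order on $V$ from a one-sided order on $Q$. This is what allows us to pass from right-orderable groups to bi-orderable ones at the cost of one step in the derived series.
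\end{remark}

\begin{remark}
In Theorem \ref{thm-local} one cannot require that $H/H'\cong G/G'$. Let $G$ be the extension of the Pr\"ufer $2$-group by its inversion automorphism. Then $|G/G'|=2$, but every non-abelian finitely generated subgroup of $G$ is a dihedral $2$-group and has abelianization of order $4$.
\end{remark}

\section{Proof of Theorem \ref{thm-local}}

The abelianization of a subgroup generated by finitely many conjugates $c^f$ is finite as soon as the subgroup contains, for each of them, the elements needed to write a power of $c^f$ as a product of commutators. Adjoining these elements calls for further conjugates, and so on. The next lemma shows that the process can be closed up after finitely many steps.

Given a subgroup $C\leq G$ and a subset $F\subseteq G$, we write $C(F)=\langle C^f \mid f\in F\rangle$.

\begin{lem}\label{lem-closure}
Let $N$ be a solvable normal subgroup of a group $G$, and let $C\leq G$ satisfy $G=CN=CG'$. Then for every finite set $X\subseteq G$ there is a finite set $F\subseteq G$ such that $1\in F$ and
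\[
X^f\subseteq C(F)\qquad\text{for all } f\in F.
\]
\end{lem}

\begin{proof}
We use induction on the derived length of $N$. If $N=1$, then $C=G$ and we take $F=\{1\}$. Otherwise let $A$ be the last nontrivial term of the derived series of $N$. It is abelian and normal in $G$.

The quotient of $G$ by the normal closure of $C$ is solvable, because $G=CN$, and perfect, because $G=CG'$. So it is trivial, and there is a finite set $Y\subseteq G$ with $X\subseteq C(Y)$.

Apply the induction hypothesis in $G/A$ to the image of $Y$ (rather than of $X$). We get a finite set $F_0\subseteq G$ containing $1$ such that, for $H_0=C(F_0)$, we have $Y^f\subseteq H_0A$ for all $f\in F_0$. Only finitely many elements are involved, so there is a finite set $A_0\subseteq A$ containing $1$ with
\begin{equation}\label{eq-Y}
Y^f\subseteq H_0A_0\qquad\text{for all } f\in F_0.
\end{equation}
Put
\[
F=F_0A_0,\qquad H=C(F)=\langle H_0^a\mid a\in A_0\rangle .
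\]

Let $f\in F_0$ and $y\in Y$. By \eqref{eq-Y} we have $yf=fha$ for some $h\in H_0$ and $a\in A_0$. Since $C^f\leq H_0$, it follows that
\[
C^{yf}=\bigl((C^f)^h\bigr)^a\leq H_0^a\leq H.
\]
As $X\subseteq C(Y)$, we obtain
\begin{equation}\label{eq-X}
X^f\subseteq H\qquad\text{for all } f\in F_0.
\end{equation}

Next let $h\in H_0$ and $a,b\in A_0$. The commutator $[h,b]=h^{-1}h^b$ lies in $H\cap A$, so it commutes with $a$. Hence
\[
(h^b)^a=\bigl(h[h,b]\bigr)^a=h^a[h,b]\in H.
\]
The elements $h^b$ generate $H$, and therefore $H^a\leq H$ for all $a\in A_0$. Together with \eqref{eq-X}, this gives $X^{fa}\subseteq H$ for all $f\in F_0$ and $a\in A_0$, as required.
\end{proof}

Now let $G$ and $N$ be as in Theorem \ref{thm-local}, with $N=G$ if $G$ is solvable. Let $X_0\subseteq G$ be finite and let $e$ be the exponent of $G/G'$. Choose a subgroup $C=\langle c_1,\ldots,c_r\rangle$ that maps onto both $G/N$ and $G/G'$. Each $c_i^e$ is a product of commutators, so there is a finite set $X\supseteq X_0$ such that $c_i^e\in\langle X\rangle'$ for $i=1,\ldots,r$.

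Take $F$ as in Lemma \ref{lem-closure} and put $H=C(F)$. Since $1\in F$, the group $H$ contains $X_0$ and $C$. It is generated by the finitely many elements $c_i^f$, $f\in F$, and
\[
(c_i^f)^e\in\langle X^f\rangle'\leq H'.
\]
Thus $H/H'$ is finite, of exponent dividing $e$. It maps onto $G/G'$ because $C\leq H$, so its exponent is exactly $e$. \qed

\section{Proof of Theorem \ref{thm-realization}}

In this section we assume Theorem \ref{thm-cover}, which is proved in Section \ref{sec-cover}. We begin with two formal properties of tight epimorphisms.

\begin{lem}\label{lem-tight}
\begin{enumerate}[label=(\roman*)]
\item A composition of tight epimorphisms is tight.
\item Let $\alpha\colon S\to B$ be an epimorphism, let $\beta\colon U\to B$ be a tight epimorphism, and put $P=\{(s,u)\in S\times U\mid \alpha(s)=\beta(u)\}$. Then the projection $P\to S$ is a tight epimorphism.
\end{enumerate}
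\end{lem}

\begin{proof}
(i) Let $K_1\leq K$ be normal subgroups of $T$ such that $T\to T/K_1$ and $T/K_1\to T/K$ are tight. Then $K=[K,T]K_1$ and $K_1=[K_1,T]\leq[K,T]$, so $K=[K,T]$.

(ii) Both projections of $P$ are surjective. The kernel of $P\to S$ is $1\times\ker\beta$, and $[1\times\ker\beta,P]=1\times[\ker\beta,U]=1\times\ker\beta$.
\end{proof}

Call a sequence $1=\Theta_0\leq\Theta_1\leq\Theta_2\leq\cdots$ of normal subgroups of a group $\Theta$ an \emph{admissible series} if its union is $\Theta$, all factors $\Theta_n/\Theta_{n-1}$ are abelian, and each quotient $\Theta/\Theta_n$ contains a copy of $\Z^2$.

If all the factors are torsion-free, then $\Theta$ and all the quotients $\Theta/\Theta_n$ are right-orderable. Indeed, fix an order on each factor, and call an element of $\Theta_n\setminus\Theta_{n-1}$ positive if its image in $\Theta_n/\Theta_{n-1}$ is positive. If the orders on the factors are invariant under conjugation by $\Theta$, the same rule defines a bi-order.

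The next lemma applies Theorem \ref{thm-cover} to all factors of a series at once, while raising the derived length by at most one.

\begin{lem}\label{lem-series}
Let $(\Theta_n)$ be an admissible series of $\Theta$. Then there is a tight epimorphism $T\to\Theta$ with abelian kernel such that $T$ has an admissible series with torsion-free factors. If all the groups $\Theta/\Theta_n$, $n\geq1$, are right-orderable, then $T$ is bi-orderable.
\end{lem}

\begin{proof}
For each $n\geq 1$ apply Theorem \ref{thm-cover} to the group $\Theta/\Theta_{n-1}$ and its abelian normal subgroup $\Theta_n/\Theta_{n-1}$. We get a tight epimorphism $\varphi_n\colon E_n\to\Theta/\Theta_{n-1}$. Put $V_n=\varphi_n^{-1}(\Theta_n/\Theta_{n-1})$ and $M_n=\ker\varphi_n\leq V_n$.

Let $T$ be the subgroup of $\Theta\times\prod_{n\geq1}E_n$ consisting of the tuples $(\theta;e_1,e_2,\ldots)$ such that
\[
\varphi_n(e_n)=\theta\,\Theta_{n-1}\ \text{ for all } n,\qquad e_n=1\ \text{ for all but finitely many } n.
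\]
Every $\theta\in\Theta$ lies in $\Theta_{n-1}$ for all large $n$. Hence $T$ projects onto $\Theta$ and onto each $E_n$. The kernel of $T\to\Theta$ is the abelian group $\bigoplus_n M_n$. The group $T$ acts on $M_n$ through $E_n$, so $[M_n,T]=M_n$, and $T\to\Theta$ is tight.

For $n\geq0$ let $T_n$ consist of the tuples with $e_k=1$ for all $k>n$. These subgroups are normal, and their union is $T$. For a tuple in $T_n$ the equality $e_{n+1}=1$ forces $\theta\in\Theta_n$. Consequently $T_0=1$, and for $n\geq1$ the $n$-th coordinate of a tuple in $T_n$ lies in $V_n$. This coordinate defines an embedding
\[
T_n/T_{n-1}\hookrightarrow V_n
\]
that is compatible with conjugation. So the factors $T_n/T_{n-1}$ are torsion-free abelian. Since $M_{n+1}\cap T_n=1$, part \ref{cov-b} of Theorem \ref{thm-cover} shows that $T/T_n$ contains $\Z^2$. Thus $(T_n)$ is admissible.

Finally, suppose that each $\Theta/\Theta_n$, $n\geq1$, is right-orderable. By part \ref{cov-c} of Theorem \ref{thm-cover}, each $V_n$ has an $E_n$-invariant order. Hence each $T_n/T_{n-1}$ has a $T$-invariant order, and $T$ is bi-orderable.
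\end{proof}

We can now treat the case $l=1$.

\begin{lem}\label{lem-abelian}
Let $B$ be an infinite abelian group. There are tight epimorphisms onto $B$ from a right-orderable group of derived length at most $3$ and from a bi-orderable group of derived length at most $4$. Both groups can be chosen to contain $\Z^2$.
\end{lem}

\begin{proof}
Suppose first that $B$ has an element of infinite order. The multiplicative group $\R_{>0}$ is divisible, so there is a nontrivial homomorphism $\chi\colon B\to\R_{>0}$. Let $E=\R\rtimes B$, where $b\in B$ acts as multiplication by $\chi(b)$. Since $(\chi(b)-1)\R=\R$ for some $b$, the projection $E\to B$ is tight. The subgroup $A=\ker\chi$ is central in $E$. The quotient $E/A=\R\rtimes\chi(B)$ is metabelian, is bi-orderable lexicographically, and contains $\Z^2$. Theorem \ref{thm-cover} and Lemma \ref{lem-tight} give a tight epimorphism onto $B$ from a bi-orderable group of derived length at most $3$ that contains $\Z^2$. This group serves for both statements.

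Now suppose that $B$ is periodic. Embed a countably infinite subgroup of $B$ in a countable periodic divisible abelian group, and extend the embedding to a homomorphism defined on $B$. Its image is countably infinite and periodic, so it is the union of an ascending sequence of finite subgroups. Taking preimages, we write $B$ as the union of a sequence of \emph{proper} subgroups
\[
1=B_0\leq B_1\leq B_2\leq\cdots .
\]
For each $n\geq1$ choose a nontrivial character $\chi_n\colon B\to\C^\times$ that is trivial on $B_n$. Let $Y_n$ be the additive group $\C$, on which $b\in B$ acts as multiplication by $\chi_n(b)$. Put
\[
\Theta=\Bigl(\bigoplus_{n\geq1}Y_n\Bigr)\rtimes B,\qquad \Theta_n=(Y_1\oplus\cdots\oplus Y_n)\rtimes B_n .
\]
The group $\Theta$ is metabelian. The projection $\Theta\to B$ is tight, because $[Y_n,B]=Y_n$ for all $n$. Since $B_n$ centralizes $Y_k$ for all $k\geq n$, the subgroup $\Theta_n$ is normal in $\Theta$, and $\Theta_n/\Theta_{n-1}\cong Y_n\times B_n/B_{n-1}$ is abelian. Also, $\Theta/\Theta_n$ contains $Y_{n+1}$ and hence $\Z^2$. So $(\Theta_n)$ is admissible.

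Lemma \ref{lem-series} gives a tight epimorphism $T\to\Theta$, where $T$ has derived length at most $3$ and has an admissible series $(T_n)$ with torsion-free factors. In particular, $T$ and all the quotients $T/T_n$ are right-orderable. A second application of Lemma \ref{lem-series} gives a tight epimorphism $\widetilde T\to T$, where $\widetilde T$ is bi-orderable of derived length at most $4$. Both $T$ and $\widetilde T$ contain $\Z^2$, since they have admissible series. By Lemma \ref{lem-tight}, the compositions $T\to B$ and $\widetilde T\to B$ are tight.
\end{proof}

We turn to parts \ref{real-a} and \ref{real-b} of Theorem \ref{thm-realization}. For $i=1,\ldots,l$ we construct a tight epimorphism $U_i\to S/S^{(i)}$, where $U_i$ contains $\Z^2$ and is right-orderable of derived length at most $i+2$ (respectively, bi-orderable of derived length at most $i+3$). Then $T=U_l$ is the required group.

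For $i=1$ this is Lemma \ref{lem-abelian}. Given $U_i$, let $P$ be the fibre product of $S/S^{(i+1)}$ and $U_i$ over $S/S^{(i)}$. By Lemma \ref{lem-tight}, the projection $P\to S/S^{(i+1)}$ is tight. The kernel of the other projection $P\to U_i$ is the abelian group $A=(S^{(i)}/S^{(i+1)})\times1$. Apply Theorem \ref{thm-cover} to $P$ and $A$, and put $U_{i+1}=\widehat P$. This group contains $\Z^2$ and is right-orderable (respectively, bi-orderable). Its derived length exceeds that of $U_i$ by at most one, and the composition $U_{i+1}\to P\to S/S^{(i+1)}$ is tight.

Part \ref{real-c} follows from part \ref{real-b} by the ordered wreath product construction of B.~H.~Neumann \cite{Neu}, which we recall. Fix a bi-order on the group $T$ from part \ref{real-b}. Let $W$ be the group, under pointwise multiplication, of all functions $f\colon T\to H$ with well-ordered support. Call $f\neq1$ positive if its value at the least element of $\supp f$ is positive. This is a bi-order on $W$, and it is preserved by the action $f^t(x)=f(xt^{-1})$ of $T$. So $W\rtimes T$ is bi-ordered lexicographically, and it has derived length at most $k+l+3$. The functions supported in $\{1\}$ form an ordered copy of $H$.

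By Lemma \ref{lem-tight}, it remains to check that $W\rtimes T\to T$ is tight. Fix $t>1$ in $T$. For $f\in W$ put
\[
g(x)=\cdots f(xt^{-2})^{-1}f(xt^{-1})^{-1}f(x)^{-1}.
\]
Only finitely many factors are nontrivial, because the sequence $x,xt^{-1},xt^{-2},\ldots$ is strictly decreasing. The support of $g$ lies in $(\supp f)\cdot\{1,t,t^2,\ldots\}$. This set is well-ordered, being a product of two well-ordered subsets of a bi-ordered group. Thus $g\in W$, and
\[
[g,t](x)=g(x)^{-1}g(xt^{-1})=f(x).
\]
Hence $W=[W,W\rtimes T]$. \qed

\section{Proof of Theorem \ref{thm-sharp}}

\begin{lem}\label{lem-torsion}
Let $G$ be a torsion-free metabelian group such that $G/G'$ is a quotient of $\bigoplus_p\Z/p\Z$. Then $G$ is trivial.
\end{lem}

\begin{proof}
Suppose that $G\neq1$. Then $D=G/G'$ is nontrivial, so for some prime $p$ its $p$-component $D_p$ has order $p$. Regard $A=G'$ as a right $\Z D$-module, written additively.

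The commutator induces an alternating bilinear map $D\times D\to A/[A,G]$ whose values generate $A/[A,G]$. The primary components of $D$ are cyclic, so this map is zero. Thus $A=[A,G]$.

Choose $x\in G$ whose image generates $D_p$, and let $a=x^p\in A$. Then $a\in[A,K]$ for some finite subgroup $K\leq D$ containing $D_p$. Write $K=D_p\times L$, where $|L|$ is prime to $p$, and put
\[
\sigma=\sum_{d\in D_p}d,\qquad \tau=\sum_{d\in L}d .
\]
The element $\sigma\tau\in\Z D$ annihilates $[A,K]$. Moreover $a\sigma=pa$, because $x$ centralizes $a$. Hence $p\,a\tau=0$, and so $a\tau=0$, as $A$ is torsion-free.

For every $c\in A$ we have $(xc)^p=a+c\sigma$. Given $d\in L$, choose a preimage $g\in G$ and write $x^g=xc_d$ with $c_d\in A$. Taking $p$-th powers gives $ad=a+c_d\sigma$. Summing over $d\in L$, we find that
\[
0=a\tau=|L|\,a+\Bigl(\sum_{d\in L}c_d\Bigr)\sigma .
\]
Thus both $|L|\,a$ and $pa=a\sigma$ lie in $A\sigma$. Since $|L|$ is prime to $p$, we get $a=-c\sigma$ for some $c\in A$. Then $xc$ is an element of order $p$, a contradiction.
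\end{proof}

The first assertion of Theorem \ref{thm-sharp} follows at once. For the second, suppose that $G$ is a bi-ordered group with $G^{(3)}=1$ and $G/G'\cong B$.

An order-preserving bijection of finite order of a linearly ordered set is the identity. Hence $G/C_G(K)$ is torsion-free for every normal subgroup $K$ of $G$. If $G''\leq C_G(K)$, then this quotient is also metabelian, so it is trivial by Lemma \ref{lem-torsion}. Taking $K=G''$, we see that $G''$ is central in $G$. We may therefore take $K=G$, and we conclude that $G$ is abelian. But then $G\cong B$ has torsion, which is impossible. \qed

\section{Proof of Theorem \ref{thm-cover}}\label{sec-cover}

Throughout this section, modules are right $\Z Q$-modules, written additively. For a module $M$ we denote by $[M,Q]$ the submodule generated by the elements $m(q-1)$, where $m\in M$ and $q\in Q$. Fix $u,w\in Q$ that generate a copy of $\Z^2$.

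\begin{lem}\label{lem-order}
Let $V$ be the union of submodules $V_0\leq V_1\leq\cdots$ such that $V_0$ and all the factors $V_{i+1}/V_i$ embed in free modules. Then $V$ is torsion-free as an abelian group. If $Q$ is right-orderable, then $V$ has a $Q$-invariant group order.
\end{lem}

\begin{proof}
The first statement is clear. For the second, fix a right order on $Q$ and consider a free module with a linearly ordered basis $(e_j)$. Order its $\Z$-basis $\{e_jq\}$ first by $j$ and then by $q$. The action of $Q$ preserves this order. Calling a nonzero element positive when its leading coefficient is positive, we get a $Q$-invariant order on the free module, and hence on each of its submodules.

Thus $V_0$ and all the factors $V_{i+1}/V_i$ have $Q$-invariant orders. Give a nonzero element of $V$ the sign of its image in the first term $V_i$ containing it, taken modulo $V_{i-1}$ if $i\geq1$.
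\end{proof}

The subgroup $\Z^2\leq Q$ is needed in the next lemma. Solving an equation $m=e(u-1)$ with one new generator $e$ would adjoin a copy of the permutation module on the cosets of $\langle u\rangle$, which need not have an invariant order. With two new generators we adjoin a right ideal of $\Z Q$ instead.

\begin{lem}\label{lem-hull}
Every module $M_0$ is the first term of a sequence of modules $M_0\leq M_1\leq\cdots$ such that each factor $M_{i+1}/M_i$ embeds in a free module and the union $M$ satisfies $M=[M,Q]$. Moreover, $M$ contains $\Z^2$ as a subgroup.
\end{lem}

\begin{proof}
Consider the sequence of right modules
\begin{equation}\label{eq-koszul}
0\longrightarrow \Z Q\xrightarrow{\ \rho\ }\Z Q\oplus\Z Q\xrightarrow{\ \delta\ }\Z Q,
\end{equation}
where
\[
\rho(r)=\bigl((u-1)r,\,(w-1)r\bigr),\qquad \delta(r_1,r_2)=(w-1)r_1-(u-1)r_2 .
\]
The analogous sequence over $\Lambda=\Z[u^{\pm1},w^{\pm1}]$ is exact, because $u-1$ and $w-1$ are non-associate primes of this unique factorization domain. Since $\Z Q$ is a free left $\Lambda$-module, \eqref{eq-koszul} is exact as well. Hence $\rho$ is injective, and its cokernel $J$ is isomorphic to the right ideal $(u-1)\Z Q+(w-1)\Z Q$.

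Given $M_i$, take two new free generators $e_m,e'_m$ for every element $m\in M_i$. Define $M_{i+1}$ as the quotient of
\[
M_i\oplus\bigoplus_{m\in M_i}\bigl(e_m\Z Q\oplus e'_m\Z Q\bigr)
\]
by the submodule generated by the elements
\[
m-e_m(u-1)-e'_m(w-1),\qquad m\in M_i .
\]
A combination of these elements with coefficients $r_m\in\Z Q$ lies in $M_i$ only if $\rho(r_m)=0$ for all $m$, that is, only if all $r_m$ vanish. So $M_i$ embeds in $M_{i+1}$. The quotient $M_{i+1}/M_i$ is a direct sum of copies of $J$ indexed by the elements of $M_i$, and therefore it embeds in a free module.

By construction $M_i\leq[M_{i+1},Q]$, so $M=[M,Q]$. Finally, $J$ contains $(u-1)\Z Q\cong\Z Q$. Hence $M_1/M_0$ contains a free abelian group of rank $2$, and this group lifts to $M_1$.
\end{proof}

Now choose an epimorphism $F\to E$ from a free group. Let $K$ be its kernel and let $R$ be the preimage of $A$, so that $F/R=Q$. Since $A$ is abelian, $R'\leq K$. Put
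\[
E_0=F/R',\qquad V_0=R/R',\qquad M_0=K/R'\leq V_0 .
\]
Conjugation makes $V_0$ a $\Z Q$-module, with $M_0$ as a submodule. By Magnus's theorem \cite{Mag} (see also \cite[Proposition II.5.4]{Bro}), the relation module $R/R'$ embeds in a free $\Z[F/R]$-module.

Let $M=\bigcup_i M_i$ be given by Lemma \ref{lem-hull}, and denote the inclusion $M_0\to M$ by $j$. Form the semidirect product $M\rtimes E_0$, where $E_0$ acts through $Q$. The subgroup $V_0$ acts trivially on $M$, so $M$ and $V_0$ generate the abelian normal subgroup $M\times V_0$. Its subgroup
\[
\Delta=\{(-j(m),m)\mid m\in M_0\}
\]
is centralized by $M$. It is normalized by $E_0$, because $j$ is a homomorphism of modules. Define
\[
\widehat E=(M\rtimes E_0)/\Delta .
\]
Both $M$ and $E_0$ embed in $\widehat E$, and their images intersect in $M_0$. Therefore
\[
\widehat E/M\cong E_0/M_0\cong F/K\cong E.
\]
Let $\varphi\colon\widehat E\to E$ be the resulting epimorphism, with kernel $M$.

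Conjugation in $\widehat E$ induces the given module structure on $M$. So Lemma \ref{lem-hull} gives $M=[M,\widehat E]$ and $\Z^2\leq M$, which proves part \ref{cov-b}.

The preimage of $A$ is the abelian group $V=V_0+M$, and $\widehat E/V\cong Q$. The module $V$ is the union of the submodules $V_i=V_0+M_i$, $i\geq 0$. Since $V_0\cap M=M_0$, we have $V_{i+1}/V_i\cong M_{i+1}/M_i$. Thus Lemma \ref{lem-order} applies to $V$, and it yields parts \ref{cov-a} and \ref{cov-c}.

For part \ref{cov-d}, fix a right order on $Q$ and a $Q$-invariant order on $V$. Call an element of $\widehat E$ positive if its image in $Q$ is positive, or if it is a positive element of $V$. This defines a right order on $\widehat E$. If the order on $Q$ is a bi-order, then the set of positive elements is invariant under conjugation, and we obtain a bi-order on $\widehat E$. \qed

\end{document}
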